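\documentclass{amsart}
\usepackage{fullpage,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\def\BZ{\mathbb Z}
\def\BL{\mathbb L}
\def\La{\Lambda}
\def\la{\langle}
\def\ra{\rangle}
\def\ti{\widetilde}
\def\pt{\partial}
\def\sminus{\smallsetminus}
\def\cN{\mathcal N}
\def\cM{\mathcal M}
\def\cO{\mathcal O}
\def\cU{\mathcal U}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cR{\mathcal R}
\def\cY{\mathcal Y}
\def\sB{\mathsf B}
\def\sZ{\mathsf Z}
\def\sE{\mathsf E}
\def\sR{\mathsf R}
\def\lk{\operatorname{lk}}
\def\coker{\operatorname{coker}}
\def\Aut{\operatorname{Aut}}
\def\Wh{\operatorname{Wh}}
\def\St{\operatorname{St}}
\def\Lloc{\Lambda_{\mathrm{loc}}}

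\begin{document}

\title{A surgery view of boundary links with a fixed Blanchfield form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garoufalidis and Kricker described knots, and more generally $F$-links, in
homology spheres by null-homotopic framed links in the complement of an unlink,
modulo Kirby moves. We show that the equivariant linking matrix can be
prescribed and held fixed throughout. Links with a given matrix, modulo
stabilizations, band-slides and double band-slides, correspond bijectively to
$F$-links with a parametrized Blanchfield form. The third move cannot be
omitted. The same correspondence holds over a compact oriented 3-manifold, for
all Hermitian matrices, if and only if its fundamental group is torsion-free.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec.intro}

Kirby's theorem \cite{Ki} turns questions about 3-manifolds into questions about
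framed links modulo two moves, stabilization and handle slide. Garoufalidis and
Kricker \cite{GK} proved a counterpart for knots and boundary links. Let $F$ be
the free group on $t_1,\dots,t_d$. An {\em $F$-link} is an ordered oriented link
of $d$ components in an integral homology sphere, with a homomorphism from its
group to $F$, up to conjugation, which takes a meridian of the $i$th component
to $t_i$. For $d=1$ this is just a knot. By \cite[Theorem 2]{GK}, $F$-links
correspond to null-homotopic framed links with unimodular linking matrix in the
complement of the unlink $\cO$, modulo Kirby moves.

The equivariant linking matrix of such a framed link presents the Blanchfield
form. To study the $F$-links with a given Blanchfield form, for instance the
knots of Alexander polynomial one, one would like to choose this matrix once and
to use only moves that preserve it. Handle slides do not.

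For the {\em integral} linking matrix, a calculus of this kind is due to Habiro
\cite{Ha}, who used it to prove a conjecture of Hoste. He showed that
algebraically split unit-framed links presenting the same homology sphere are
related by stabilizations and by algebraically cancelling pairs of slides, and
he refined the theorem of \cite{GK} for knots in the same way. Fujiwara
\cite{Fu} treated first homology of odd prime order. Habiro and Widmer corrected
the relative Fenn--Rourke theorem of \cite{GK}, and extended Habiro's calculus to
null-homotopic \cite{HW1} and null-homologous \cite{HW2} links in other
3-manifolds. In these results the equivariant linking matrix is unconstrained,
and the moves change it. The purpose of this paper is to give a calculus that
fixes it.

Throughout, $M$ is a compact connected oriented 3-manifold, possibly with
boundary, $\ti M$ is its universal cover, $\pi$ is the group of deck
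transformations, and $\La=\BZ[\pi]$, with the involution $\bar g=g^{-1}$. A {\em
surgery link} is an ordered oriented framed link $L\subset M$, taken up to
isotopy, whose components $L_i$ are null-homotopic and have chosen lifts $\ti
L_i\subset\ti M$. Its {\em equivariant linking matrix} $A(L)$ is the Hermitian
matrix with entries
$$
\lambda(L_i,L_j)=\sum_{g\in\pi}\lk(\ti L_i,g\ti L_j)\,g ,
$$
where $\lk(\ti L_i,\ti L_i)$ is given by the framing. Surgery on $L$ yields a
manifold $M_L$ with a $\pi$-cover $\ti M_L$. A {\em stabilization} adds or removes
a split unknot with framing $\pm1$. A slide of $L_i$ over $L_j$ lifts to a band sum
of $\ti L_i$ with a parallel of $u\ti L_j$ for some $u\in\pm\pi$, the sign recording
orientations. We call it a slide $x_{ij}(u)$. Many different bands have the same
label $u$.

\begin{definition}
\label{def.moves}
A {\em band-slide} is a sequence of two slides $x_{ij}(u),\,x_{ij}(-u)$. A {\em double
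band-slide} is a sequence of four slides
$$
x_{ji}(v),\quad x_{ij}(u),\quad x_{ij}(-u),\quad x_{ji}(-v).
$$
The bands are arbitrary. Neither move changes $A(L)$.

For a Hermitian $n\times n$ matrix $W$ over $\La$, with $n\ge0$, let $\cN_W(M)$ be the
set of surgery links with $A(L)=W\oplus D$, where $D$ is diagonal with entries
$\pm1$. The components after the first $n$ are called {\em auxiliary}, and we forget
their order, orientations and lifts. We write $\la\rho\ra$ for the equivalence
relation on $\cN_W(M)$ generated by band-slides, double band-slides and
stabilizations by auxiliary components.
\end{definition}

When $M$ is the exterior of $\cO$ we have $\pi=F$, and we write $\cN_W(\cO)$. Suppose
that $W$ is {\em invertible over $\BZ$}, meaning that its augmentation is
unimodular. Then $W$ is invertible over the Cohn localization $\Lloc\supset\La$, and
$W^{-1}$ defines a form on $\coker W$ with values in $\Lloc/\La$. A {\em $W$-marked
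$F$-link} is an $F$-link together with an isometry from this form to the
Blanchfield form on the first homology of the free cover of its exterior. Two of
them are identified if some orientation-preserving diffeomorphism of the links
has an equivariant lift that respects the isometries. Surgery on $L\in\cN_W(\cO)$
gives an $F$-link, which is marked by the meridians of $L_1,\dots,L_n$.

\begin{theorem}
\label{thm.F}
For every Hermitian matrix $W$ over $\BZ[F]$ that is invertible over $\BZ$, surgery
gives a bijection
$$
\cN_W(\cO)/\la\rho\ra\longleftrightarrow\{\text{$W$-marked $F$-links}\}.
$$
\end{theorem}

Every $F$-link has a marking for some $W$. For $d=1$ and empty $W$, the theorem
describes the knots of Alexander polynomial one in homology spheres by unit-framed
links that are algebraically split in the infinite cyclic cover.

Neither the freeness of $\pi$ nor the hypothesis on $W$ is essential. To state the
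general result we need a notion of marking that does not invert $W$.

\begin{definition}
\label{def.marking}
A {\em manifold over $M$} is a compact oriented 3-manifold $N$ with a connected
$\pi$-cover $\ti N$ and an equivariant orientation-preserving identification
$\pt\ti N=\pt\ti M$, such that $N\cup_\pt-M$ represents $0$ in $H_3(\pi)$. An {\em
isomorphism} is an orientation-preserving equivariant diffeomorphism of covers
that is the identity on the boundary.

A {\em $W$-marking} of $N$ is an oriented framed link $\nu=\nu_1\cup\dots\cup\nu_n$ in
$N$, with chosen closed lifts $\ti\nu_i$, such that $H_1(\ti N\sminus\pi\ti\nu)$ is the
free $\La$-module on the framed longitudes $\ell_i$ of the $\ti\nu_i$, and the meridian
of $\ti\nu_i$ equals $-\sum_jW_{ij}\ell_j$. Two markings $\nu,\nu'$ are {\em equivalent} if
there are 2-chains $S_i$ in $\ti N\times[0,1]$, from $\ti\nu_i\times0$ to
$\ti\nu'_i\times1$, such that all intersection numbers $S_i\cdot gS_j$, taken relative
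to the framings, vanish. Let $\cM_W(M)$ be the set of isomorphism classes of
manifolds over $M$ with an equivalence class of $W$-markings.
\end{definition}

For example, a degree one map $N\to M$ that is a diffeomorphism on the boundary
makes $N$ a manifold over $M$. A marking induces an isomorphism $\coker W\to H_1(\ti
N)$. If $W$ is {\em nondegenerate}, meaning that $vW=0$ implies $v=0$, this
isomorphism determines the marking up to equivalence (Lemma \ref{lem.marking}).

\begin{theorem}
\label{thm.M}
Sending $L$ to $M_L$, marked by the $0$-framed meridians of $L_1,\dots,L_n$, defines a
surgery map
$$
\cN_W(M)/\la\rho\ra\longrightarrow\cM_W(M).
$$
{\rm (a)} If $\pi$ is torsion-free, this map is a bijection for every Hermitian matrix
$W$. \newline
{\rm (b)} If $\pi$ has torsion, it fails to be onto already for the empty matrix.
\end{theorem}

Part (a) applies, for instance, to the exterior of every link in $S^3$ and to every
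thickened surface. We do not decide whether the map is injective when $\pi$ has
torsion.

When $\pi$ is trivial, a double band-slide is a composite of band-slides, by
Habiro's Main Lemma \cite[Theorem 2.1]{Ha}. So for $M=S^3$, Theorem \ref{thm.M} gives
a calculus of stabilizations and band-slides for every integral symmetric matrix,
the empty matrix being Habiro's case. One might expect these two moves to suffice
in general, which would be the direct equivariant analogue of Habiro's theorem.
This is false, even for knots.

\begin{theorem}
\label{thm.double}
Let $\pi$ be torsion-free and nontrivial, and let $W$ be nondegenerate. Then every
$\la\rho\ra$-class in $\cN_W(M)$ splits into infinitely many classes under
stabilizations and band-slides.
\end{theorem}

Finally, call matrices $W,W'$ {\em stably congruent} if $W\oplus D=P(W'\oplus D')P^\star$
for some invertible $P$ and some diagonal $D,D'$ with entries $\pm1$. The following
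consequence is announced in \cite{GK}, as a communication of Sheiham, but is not
proved there.

\begin{corollary}
\label{cor.W}
Hermitian matrices over $\BZ[F]$ that are invertible over $\BZ$ and present isometric
Blanchfield forms are stably congruent.
\end{corollary}

The proof of Theorem \ref{thm.M} starts from the theorem of Fenn--Rourke \cite{FR},
in the form of \cite{HW1}, and follows Habiro's plan. We first show that a sequence
of slides with trivial matrix is a composite of our moves. We then correct the
matrix of an arbitrary sequence by a loop of slides. Over a group ring, the first
step needs the new move and the vanishing of $\Wh_2(\pi)$, and the second needs a
computation in symmetric $L$-theory.

\section{Proofs}
\label{sec.proofs}

\subsection{Beginning the proof of Theorem \ref{thm.M}}
\label{sub.begin}

Let $V(L)$ be the free left $\La$-module with basis $e_i$ the components of $L$, and with
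the Hermitian form $\lambda$. A slide $x_{ij}(u)$ replaces $e_i$ by $e_i+ue_j$. A {\em
relabeling} changes the order, orientations and lifts. It changes the basis by a
{\em monomial} matrix, by which we always mean one with nonzero entries in $\pm\pi$.
Thus a sequence of slides and relabelings from $L$ to $L'$ has a matrix $P$, and
$A(L')=PA(L)P^\star$. We write $\sqcup$ for the union with a link that lies in a
separate ball. Let $U_k$ be the trivial link with components $p_1,\dots,p_k$ framed
$+1$ and $q_1,\dots,q_k$ framed $-1$. Put $V_k=V(U_k)$, and let $G_k\subset V_k$ be the
Lagrangian spanned by the $p_i+q_i$.

A finger move followed by a crossing change adds any prescribed $\pm g$ to an
off-diagonal entry of $A(L)$, or $\pm(g+g^{-1})$ to a diagonal entry. Hence every
Hermitian matrix whose diagonal entries have the form $k+c+\bar c$, with $k\in\BZ$, is
the matrix of a surgery link. A sublink realizing an upper left block may be
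prescribed. If $\pi$ is torsion-free, the condition on the diagonal always holds.

We will use the following algebra when $\pi$ is torsion-free. The Farrell--Jones
conjecture holds for 3-manifold groups \cite{BFL}, so the assembly maps for the
$K$-theory and the quadratic $L$-theory of $\La$ are isomorphisms. In particular
$\ti K_0(\La)$, $\Wh(\pi)$ and $\Wh_2(\pi)$ vanish; see \cite{HaW,Lo} for the last group.
Explicitly:
\begin{itemize}
\item[(K0)] Finitely generated projective $\La$-modules are stably free.
\item[(K1)] Every invertible matrix is stably a product of elementary and monomial
matrices.
\item[(K2)] $K_2(\La)$ lies in the subgroup of the Steinberg group $\St(\La)$ generated by
the elements $w_{ij}(u)=x_{ij}(u)x_{ji}(-u^{-1})x_{ij}(u)$ with $u\in\pm\pi$.
\end{itemize}
The next statement is also purely algebraic. It is proved in Section \ref{sub.L}.

\begin{proposition}
\label{prop.L}
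Let $\pi$ be torsion-free. \newline
{\rm (a)} Every invertible Hermitian matrix over $\La$ is stably congruent to the empty
matrix. \newline
{\rm (b)} The group $\cU=\bigcup_k\Aut(V_k,\lambda)$ is generated by the monomial isometries
and the stabilizers of the Lagrangians $G_k$.
\end{proposition}

We first express markings by matrices. A link $\nu\subset M_L$ with closed lifts can be
moved off the surgery tori, and then $L\cup\nu$ is a surgery link. Write
$$
\hat A=A(L\cup\nu)=\begin{pmatrix}A&B^\star\\B&C\end{pmatrix},
$$
and use primes for a second link $\nu'$. The rows of $B$ represent the classes of the
$\ti\nu_i$ in $H_1(\ti M_L)=\coker A$.

\begin{lemma}
\label{lem.marking}
{\rm (a)} $\nu$ is a $W$-marking of $M_L$ if and only if $\hat A$ is invertible and the lower
right block of $\hat A^{-1}$ is $-W$. \newline
{\rm (b)} Markings $\nu,\nu'$ are equivalent if and only if $\hat A=\hat A'$ after some slides
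of $\nu$ over $L$. \newline
{\rm (c)} If $W$ is nondegenerate, $W$-markings with the same classes in $H_1(\ti M_L)$ are
equivalent.
\end{lemma}

\begin{proof}
(a) The module $H_1(\ti M_L\sminus\pi\ti\nu)$ is generated by the meridians of $L\cup\nu$,
with the upper rows of $\hat A$ as relations. The lower rows are the $\ell_i$. If the
$\ell_i$ generate, then $\hat A$ has a left inverse, and it is invertible because it is
Hermitian. If $\hat A$ is invertible, then the $\ell_i$ form a basis, and the lower right
block of $\hat A^{-1}$ expresses the meridians of $\nu$ in this basis.

(b) A slide over $L$ is an isotopy in $M_L$, so it preserves the equivalence class.
Chains $S_i$ exist inside $(\ti M\sminus\pi\ti L)\times[0,1]$ exactly when $B=B'$. Their
intersection numbers are then the coefficients of $C-C'$, up to sign. This proves
sufficiency. Conversely, let chains $S_i$ as in Definition \ref{def.marking} be given.
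Their intersection numbers with the annuli $(\text{core of a lifted surgery
torus})\times[0,1]$ can be cancelled by attaching traces of slides of $\nu$ over $L$. Each
$S_i$ is then homologous, relative to its boundary, to a chain in
$(\ti M\sminus\pi\ti L)\times[0,1]$. So $B=B'$ and $C=C'$.

(c) After slides we have $B=B'$. The lower right block of the identity
$\hat A^{-1}-\hat A'^{-1}=\hat A^{-1}(\hat A'-\hat A)\hat A'^{-1}$ reads $0=W(C'-C)W$. Hence $C=C'$.
\end{proof}

Let $L\in\cN_W(M)$, and let $\mu$ consist of the $0$-framed meridians of $L_1,\dots,L_n$,
with $\lambda(\mu_i,L_i)=1$. Since
$$
\begin{pmatrix}W&I\\I&0\end{pmatrix}^{-1}=\begin{pmatrix}0&I\\I&-W\end{pmatrix},
$$
$\mu$ is a $W$-marking. A sequence of slides from $L$ to $L'$ gives an isomorphism $M_L\to
M_{L'}$. If the sequence has trivial matrix, the image of $\mu$ has the same matrix
$\hat A$ as the meridians of $L'$, so the two markings are equivalent. Thus the surgery
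map is well defined.

\begin{lemma}
\label{lem.onto}
Every manifold $N$ over $M$ is isomorphic to $M_L$ for some surgery link $L$.
\end{lemma}

\begin{proof}
This is the usual trading of handles, as in \cite{Ki,FR}. Since
$\Omega_3(B\pi)=H_3(\pi)$, there is a connected cobordism from $M$ to $N$, relative to the
boundary, over which the covers extend. Decompose it without 0- and 4-handles. As
$\ti M$ is connected, the core of each 1-handle can be closed up in $M$ to a circle with
closed lifts. Surgery on this circle replaces the 1-handle by a 2-handle, and the
cover extends. As $\ti N$ is connected, we can do the same for the 3-handles. The
result is the trace of a surgery on a link with closed lifts in $\ti M$.
\end{proof}

We can now show that the surgery map is onto when $\pi$ is torsion-free. Let $\nu$ be a
$W$-marking of $N=M_L$, and let $\nu^*$ consist of $0$-framed meridians of $\nu$. Surgery on
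$\nu^*$ undoes surgery on $\nu$. So $L\cup\nu\cup\nu^*$ also presents $N$, and for suitable
orientations the $0$-framed meridians of $\nu^*$ become the framed link $\nu$. Since $\hat A$
is invertible, we can slide $\nu^*$ over $L\cup\nu$ until it is orthogonal to $L\cup\nu$. Its
matrix is then minus the lower right block of $\hat A^{-1}$, which is $W$. By Proposition
\ref{prop.L}(a) and (K1), stabilizations, slides and relabelings among the other
components make their matrix diagonal with entries $\pm1$. Nothing has been slid over
$\nu^*$, so its meridians still give the marking $\nu$. Listing $\nu^*$ first, we obtain
the required link in $\cN_W(M)$.

Injectivity takes the next three sections.

\subsection{A version of the Fenn--Rourke theorem for pairs}
\label{sub.FR}

In this section $\pi$ may have torsion. We use the following case of \cite[Theorem
2.2]{HW1}. The hypothesis on the lift below expresses the commutativity of the
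diagrams of path sets in that theorem.

\begin{proposition}[Habiro--Widmer]
\label{prop.HW}
Let $Y$ be a compact connected oriented 3-manifold with nonempty boundary, and let
$\pi_1Y\to\pi$ be an epimorphism onto a group with $H_4(\pi)=0$. Let $L,L'$ be framed links
in $Y$, each of which normally generates the kernel. Suppose that some diffeomorphism
$Y_L\to Y_{L'}$ has an equivariant lift to the $\pi$-covers that is the identity on the
boundary. Then $L$ and $L'$ are related by stabilizations and slides in $Y$.
\end{proposition}

The condition $H_4(\pi)=0$ holds for $\pi=\pi_1M$ \cite[Lemma 3.3]{HW1}.

\begin{proposition}
\label{prop.pairs}
Let $L\cup\nu$ and $L'\cup\nu'$ be surgery links in $M$. Suppose that an isomorphism
$h:M_L\to M_{L'}$ carries $\nu$ to $\nu'$, with its order, orientations, framings and lifts.
Then $L\cup\nu$ is related to $L'\cup\nu'$ by stabilizations and relabelings of $L$, and by
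slides of arbitrary components over components of $L$.
\end{proposition}

\begin{proof}
The permitted moves preserve the hypothesis. Adding a small unknot to $\nu$ and its
image to $\nu'$, we may assume that $\nu$ is nonempty. A blow-up around strands of $\nu$ is a
composite of permitted moves, and blow-ups change crossings and framings of $\nu$ at
will. Since $\ti M$ is simply connected, $\nu$ is homotopic to $\nu'$ compatibly with the
lifts. So we can arrange that $\nu=\nu'$ in $M$. By further blow-ups, we add to both $L$ and
$L'$ two meridians of each $\nu_i$, framed $+1$ and $-1$. This does not change $\nu$.

Let $Y$ be the exterior of $\nu$ in $M$. Now each of $L,L'$ normally generates the kernel of
$\pi_1Y\to\pi$. After an isotopy, $h$ is the identity near $\nu$. Its lift preserves each
$\ti\nu_i$, so it is the identity on the whole boundary of the cover of $Y_L$. Proposition
\ref{prop.HW} applies.
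\end{proof}

In particular, if $M_L$ and $M_{L'}$ are isomorphic, then $A(L)$ and $A(L')$ are stably
congruent.

\subsection{An equivariant version of Habiro's Main Lemma}
\label{sub.main}

The goal of this section is the following statement.

\begin{proposition}
\label{prop.main}
Let $\pi$ be torsion-free. If a sequence of slides and relabelings from $L$ to $L'$ has
trivial matrix, then $L\sqcup U_k$ and $L'\sqcup U_k$ are related by band-slides and double
band-slides for some $k$.
\end{proposition}

Consider surgery links with a fixed number of components, at least three. We regard
$x_{ij}(u)$ as a binary relation on this set, and compose relations from left to right.
Every link admits a slide $x_{ij}(u)$, and the reverse relation is $x_{ij}(-u)$. We write
$\bar w$ for the reverse of a word $w$. The relation $w\bar w$ contains the identity but is
usually larger. So we may insert $w\bar w$ into a word, but we may not cancel it. We need
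three geometric facts.
\begin{itemize}
\item[(S1)] $x_{ij}(u)x_{kl}(v)=x_{kl}(v)x_{ij}(u)$ if $j\ne k$ and $i\ne l$.
\item[(S2)] $x_{jk}(v)x_{ij}(u)\subset x_{ij}(u)x_{ik}(uv)x_{jk}(v)$ and
$x_{ij}(u)x_{jk}(v)\subset x_{jk}(v)x_{ik}(-uv)x_{ij}(u)$.
\item[(S3)] The relation $w_{ij}(u)$ contains the relabeling
$(L_i,L_j)\mapsto(uL_j,-u^{-1}L_i)$.
\end{itemize}
Without labels, these correspond to the relations (E), (G) and (F) of \cite[Section
3]{Ha}, and the proofs are the same. Given two consecutive slides, we isotope the second
band off the annulus swept out by the first slide. This does not change its label,
because all components have closed lifts. In the situation of (S1), the slides can then
be made in either order. For (S2), a parallel of the band sum of $L_j$ and $L_k$ is a band
sum of parallels of $L_j$ and $L_k$. Sliding $L_i$ over it therefore amounts to sliding $L_i$
over $u\ti L_j$ and then over $uv\ti L_k$. This gives the first inclusion, and the second
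is its reverse. For (S3), the curves $L_i$, $L_j$ and their band sum bound a pair of pants
that induces their framings. Exchanging one of two boundary curves for the third is a
slide, and three such exchanges give the stated relabeling.

We treat an ordered pair $\alpha=ij$ as a root, so that $-ij=ji$ and $ij+jk=ik$. We write
$x_\alpha$ for any letter $x_{ij}(u)$. Let $\sB_\alpha$ be the equivalence relation generated
by the band-slides $x_\alpha\bar x_\alpha$, and let $\sZ_\alpha$ be generated by the double
band-slides $x_{-\alpha}x_\alpha\bar x_\alpha\bar x_{-\alpha}$. Let $\sB$ be generated by all
$\sB_\alpha$, and $\sR$ by $\sB$ and all $\sZ_\alpha$. In this section, angle brackets denote the
generated equivalence relation. To bound a conjugate $w\la\,\cdots\ra\bar w$ it is enough to
bound the conjugates of the generators, since we may insert $\bar ww$ between them.

\begin{lemma}
\label{lem.tri}
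{\rm (a)} If $\beta\ne-\alpha$, then $x_\beta\sB_\alpha\bar x_\beta\subset
\la\sB_\alpha,\sB_\beta,\sB_{\alpha+\beta}\ra$, where the last term is omitted unless $\alpha+\beta$ is
a root. \newline
{\rm (b)} Call a set of roots {\em triangular} if all its members are positive for some
ordering of the indices. A word with trivial matrix whose roots form a triangular set is
contained in $\sB$.
\end{lemma}

\begin{proof}
(a) If $\alpha+\beta$ is not a root, use (S1). If $\gamma=\alpha+\beta$ is a root, then (S2) and
(S1) give
$$
x_\beta x_\alpha\bar x_\alpha\bar x_\beta\subset
x_\alpha x_\gamma\bar x_\alpha\bar x_\gamma x_\beta\bar x_\beta
=(x_\alpha\bar x_\alpha)(x_\gamma\bar x_\gamma)(x_\beta\bar x_\beta).
$$
(b) Divide the set of links by the $\sB_\alpha$ with $\alpha$ positive. By (a), each positive
letter acts on the quotient as a permutation. These permutations satisfy (S1), (S2) and
$x_\alpha(-u)=x_\alpha(u)^{-1}$, and these relations present the unitriangular group over
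$\La$.
\end{proof}

By (b), if words $w,w'$ have the same matrix and their roots together form a triangular
set, then $w\subset w\bar w'w'\subset\sB w'$.

The case $\beta=-\alpha$, which is missing from (a), is where double band-slides arise. The
next lemma says that further conjugation produces nothing new. It is modelled on the
classical description of generators for relative elementary groups; see \cite{VS}.

\begin{lemma}
\label{lem.normal}
For every letter $x_\beta$ we have $x_\beta\sR\bar x_\beta\subset\sR$.
\end{lemma}

\begin{proof}
Lemma \ref{lem.tri}(a) and the definition of $\sZ_{-\beta}$ give
\begin{equation}
\label{eq.B}
x_\beta\sB\bar x_\beta\subset\la\sB,\sZ_{-\beta}\ra .
\end{equation}
It remains to conjugate $\sZ_\alpha$. Suppose first that $\beta\ne\pm\alpha$. Then $x_\beta
x_{-\alpha}\subset x_{-\alpha}w$, where $w$ is $x_\beta$ or $x_{\beta-\alpha}x_\beta$. The roots of $w$ and
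$\alpha$ form a triangular set, so $w\sB_\alpha\bar w\subset\sB$. By \eqref{eq.B},
\begin{equation}
\label{eq.Z}
x_\beta\sZ_\alpha\bar x_\beta\subset\la\sB,\sZ_\alpha\ra\qquad(\beta\ne\pm\alpha).
\end{equation}
The cases $\beta=\pm\alpha$ will follow from \eqref{eq.B} and \eqref{eq.Z} once we show that,
for distinct $i,j,m$,
\begin{equation}
\label{eq.third}
\sZ_{ij}\subset\sE:=\la\sB,\sZ_{im},\sZ_{mj}\ra .
\end{equation}

Let $y=x_{jm}(u)$ and $z=x_{mi}(1)$, and let $h$ be an initial segment of the word $yz\bar y\bar
z$. We claim that $h\sB_\gamma\bar h\subset\sE$ for $\gamma=jm,\,mi,\,mj,\,im$. For the first two
roots this is Lemma \ref{lem.tri}(b). For $\gamma=mj$, the word $h$ has the same matrix as a
word $y^\delta w$, where $\delta\in\{0,1\}$ and $w$ has roots in $\{mi,ji\}$. Thus $h\subset\sB
y^\delta w$. The set $\{mi,ji,mj\}$ is triangular, so
$$
h\sB_{mj}\bar h\subset\sB\,y^\delta\,\sB\,\bar y^\delta\,\sB\subset\la\sB,\sZ_{mj}\ra
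$$
by \eqref{eq.B}. For $\gamma=im$ we argue in the same way with a word $z^\delta w$, where $w$ has
roots in $\{jm,ji\}$. This proves the claim.

By Lemma \ref{lem.tri}(a), the conjugate of $\sB_{ij}$ by any one of $y,z,\bar y,\bar z$ lies in
the relation generated by $\sB_{ij}$ and these four $\sB_\gamma$. Induction on the length of
$h$ now gives $h\sB_{ij}\bar h\subset\sE$. Finally, each letter $x_{ji}(v)$ is contained in
$\sB\,yz\bar y\bar z$ for a suitable $u=\pm v$. This proves \eqref{eq.third}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.main}]
By Lemma \ref{lem.normal}, the letters act as permutations on the set of $\sR$-classes. By
(S1) and (S2), this is an action of the Steinberg group. It is compatible with adding
$U_k$, which we do as often as needed.

Move the relabelings to the end of the given sequence. Their product is a monomial
matrix that is also a product of elementary matrices. Modulo the matrices of the
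$w_{ij}(u)$ it is $\operatorname{diag}(v,1,\dots,1)$, and taking determinants over
$\BZ[H_1(\pi)]$ shows that $v\in[\pi,\pi]$. The matrix $\operatorname{diag}([g,h],1,1)$ is the
commutator of $\operatorname{diag}(g,g^{-1},1)$ and $\operatorname{diag}(h,1,h^{-1})$. So our
monomial matrix is the matrix of a word in the $w_{ij}(u)$, and by (S3) we may replace the
relabelings by slides.

The sequence now defines an element of $K_2(\La)$ that takes the class of $L$ to the class
of $L'$. By (K2), this element is a word in the $w_{ij}(u)$. By (S3), it acts as the
relabeling given by its matrix, which is trivial.
\end{proof}

\subsection{Realizing isometries by slides}
\label{sub.real}

In this section $\pi$ is torsion-free. Call an isometry $P$ of $V(L)$ {\em realizable} if,
for some $k$, there is a sequence of slides and relabelings from $L\sqcup U_k$ to itself
that replaces the basis by its image under $P\oplus1$. The realizable isometries form a
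group. This group is unchanged if $L$ is modified by slides. We write tuples of vectors as
columns, so that $\lambda(a,b)$ is a matrix.

Our basic source of realizable isometries is a link version of the diffeomorphisms of
Wall \cite{Wa} and Cappell--Shaneson \cite{CS}.

\begin{lemma}
\label{lem.hopf}
Let $J$ be the union of $L$ with split Hopf links $a_i\cup b_i$, where $b_i$ is $0$-framed and
$\lambda(a_i,b_i)=1$. Let $P$ be an isometry of $V(J)$ that preserves the span $\la b\ra$ of the
$b_i$ and fixes $V(L)$ modulo $\la b\ra$. Then $P$ is realizable.
\end{lemma}

\begin{proof}
One slide turns $U_1$ into a Hopf link with framings $1$ and $0$, so we may add Hopf links. By
(K1), we may then assume that the automorphism induced by $P$ on $V(J)/(V(L)+\la b\ra)$ is a
product of elementary and monomial matrices. Perform the corresponding slides and
relabelings on $a$. After sliding $a_i$ over $a_j$, slide $b_j$ over $b_i$ so that it is again a
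meridian of $a_j$ alone. After relabeling $a$, relabel $b$ in the same way. Next slide $a$ over
$L$, until the new $a$ equals $P(a)$ modulo $\la b\ra$.

Sliding a strand over the $0$-framed meridian $b_i$ changes a crossing of that strand with
$a_i$. Since $\ti M$ is simply connected, such slides bring $a$ back to its original position,
with its original lifts, and leave the sublink $L$ unchanged. The framings of $a$ have the
original parities, because $P$ is an isometry and adding $Tb$ to $a$ adds $T+T^\star$ to
$\lambda(a,a)$. So further slides of $a_i$ over $b_i$ restore them. We have realized an isometry
that agrees with $P$ on $V(J)/\la b\ra$.

It remains to treat an isometry that is the identity on $V(J)/\la b\ra$. Pairing with $a$ shows
that it fixes $V(L)$ and $b$. So it is $a\mapsto a+Tb$ with $T+T^\star=0$. Such a $T$ is a sum of
matrices $uE_{ij}-\bar uE_{ji}$, where $u\in\pm\pi$, the $E_{ij}$ are matrix units, and $i=j$ is
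allowed. To realize one of them, push a finger of $a_i$ next to $a_j$ along an arc with the
appropriate label. Change the crossing by sliding the first strand over $b_j$, and change it
back by sliding the second strand over $b_i$.
\end{proof}

The stabilizer of $G_k$ is covered by Lemma \ref{lem.hopf}, with $a_i=p_i$ and $b_i=p_i+q_i$.
Monomial isometries of $V_k$ are realized by isotopies, which permute the split unknots, turn
them over, and drag them around loops in $M\sminus L$. Therefore Proposition \ref{prop.L}(b)
gives:
\begin{equation}
\label{eq.U}
\text{for every $Q\in\Aut(V_k,\lambda)$, the isometry $1\oplus Q$ of $V(L\sqcup U_k)$ is realizable.}
\end{equation}

Let $e$ be the basis of $V=V(L)$, put $A=A(L)$, and let $m$ consist of $0$-framed meridians of
{\em all} components of $L$. The form $\hat V=V(L\cup m)$ is nonsingular, since $\lambda(m,e)=I$
and $\lambda(m,m)=0$.

\begin{proposition}
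\label{prop.real}
If $P$ is an isometry of $\hat V$ with $(P-1)\hat V\subset V$, then its restriction to $V$ is
realizable.
\end{proposition}

\begin{proof}
Write $Pm=m+\psi e$. Since $\lambda(Pm,Pm)=0$, we have
\begin{equation}
\label{eq.psi}
\psi+\psi^\star+\psi A\psi^\star=0 .
\end{equation}
If $w\in V^\perp$, then $\lambda(Pw-w,Pw')=\lambda(w,w'-Pw')=0$ for all $w'$, so $Pw=w$. In particular
$P$ fixes $e-Am$.

Let $r$ be the number of components of $L$. Let $K$ be the split union of $U_r$ and $r$ Hopf links
$a_i\cup b_i$ with both framings $0$. It is obtained from $U_{2r}$ by slides inside a ball. Choose a
diagonal matrix $E$ with entries $0$ and $1$ such that the diagonal entries of $A+E$ have even
constant terms, and put $z=e+Ep$. Then $\lambda(z,z)=A+E=-(c+c^\star)$ for some matrix $c$. Define
automorphisms of $\hat V\oplus V(K)$ by
\begin{align*}
T_1&:\quad a\mapsto a-z+cb, & b&\mapsto b, & w&\mapsto w+\lambda(w,z)\,b,\\
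T_2&:\quad a\mapsto a, & b&\mapsto b-\psi e+\psi a, & w&\mapsto w+\lambda(w,\psi e)\,a,
\end{align*}
where $w$ is orthogonal to $a$ and $b$. They are isometries, by the choice of $c$ and by
\eqref{eq.psi}. Both fix $e-Am$ and preserve $V(L\sqcup K)$. Their restrictions to $V(L\sqcup K)$ are
realizable by Lemma \ref{lem.hopf}, with the roles of $a$ and $b$ exchanged for $T_2$.

Extend $P$ by the identity on $V(K)$. We have $T_1m=m+b$, and
$$
T_2PT_1m=T_2(m+\psi e+b)=m+b+(\psi^\star+\psi A\psi^\star+\psi)\,a=T_1m .
$$
So $T_1^{-1}T_2PT_1$ fixes $m$ and $e-Am$, and hence all of $\hat V$. It is therefore of the form
$1\oplus Q$ with $Q$ an isometry of $V(K)$. By \eqref{eq.U}, its restriction to $V(L\sqcup K)$ is
realizable. The same then holds for $P$.
\end{proof}

{\em End of the proof of Theorem \ref{thm.M}(a).}
Let $L,L'\in\cN_W(M)$ have markings $\mu,\mu'$. Suppose that $h:M_L\to M_{L'}$ is an isomorphism such
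that $\nu=h^{-1}(\mu')$ is equivalent to $\mu$. By Lemma \ref{lem.marking}(b), after an isotopy of $h$
we have $A(L\cup\nu)=A(L\cup\mu)$. Apply Proposition \ref{prop.pairs} to $L\cup\nu$ and $L'\cup\mu'$.
After stabilizing $L$ and $L'$, we may assume that the resulting sequence consists of slides and
relabelings only. The matrices $W\oplus D$ and $W\oplus D'$ of $L$ and $L'$ are then congruent.
Comparing sizes and the signatures of the augmentations, we can order the auxiliary components
so that $D=D'$.

Now the matrix of the sequence defines an isometry $P$ of $V(L\cup\mu)$ such that $P-1$ has image
in $V=V(L)$. The form $\hat V$ is the orthogonal sum of $V(L\cup\mu)$ and the span of the vectors
$e_i-A_{ii}m_i$ with $i>n$. Extend $P$ by the identity on this span. Proposition \ref{prop.real}
shows that $P|_V$ is realizable. So, after adding some $U_k$, there is a sequence from $L$ to itself
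with the same matrix as our sequence from $L$ to $L'$. The reverse of the first, followed by the
second, has trivial matrix. By Proposition \ref{prop.main}, $L$ and $L'$ are
$\la\rho\ra$-equivalent.
\qed

\subsection{Hermitian forms over 3-manifold groups}
\label{sub.L}

This section is independent of the geometric arguments above, and proves Proposition
\ref{prop.L}. Let $\pi$ be torsion-free. By the prime decomposition and the sphere theorem, $B\pi$
is a finite wedge of circles and compact aspherical 3-manifolds. We write $\BZ_2$ for $\BZ/2$, with
trivial action of $\pi$.

Let $L^n(\La)$ be the cobordism group of $n$-dimensional symmetric Poincar\'e complexes in the sense
of Ranicki \cite{Ra1}. Here complexes lie in degrees $0,\dots,n$ and cobordisms in degrees
$0,\dots,n+1$. By \cite[Section 5]{Ra1}, $L^0(\La)$ is the Witt group of nonsingular Hermitian forms
modulo those with a Lagrangian, and $L^1(\La)$ is the Witt group of formations. The latter is
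generated by triples $(V;G,G')$, consisting of a nonsingular Hermitian form and two Lagrangians,
subject to additivity under direct sum and to
\begin{equation}
\label{eq.formation}
(V;G,G')+(V;G',G'')=(V;G,G''),\qquad (V;G,G')=0\ \text{ if }\ V=G\oplus G'.
\end{equation}
The complex corresponding to $(V;G,G')$ is dual to $G'\to V/G$.

Let $\BL^n(\La)$ be the 4-periodic groups obtained by allowing finite complexes in arbitrary degrees
\cite{Ra2}. The groups $\BL^n(\BZ)$ are $\BZ,\BZ_2,0,0$ for $n\equiv0,1,2,3$ modulo $4$, and the group
$\BZ_2$ is generated by the de Rham complex $\BZ\xrightarrow{2}\BZ$. The assembly map
\begin{equation}
\label{eq.assembly}
H_n(B\pi;\BL^\bullet(\BZ))\longrightarrow\BL^n(\La)
\end{equation}
is an isomorphism. Indeed, this holds in quadratic $L$-theory by \cite{BFL}, and for the relative
term between quadratic and visible symmetric $L$-theory by Weiss's theorem \cite{We}. Visible and
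ordinary symmetric $L$-theory agree for groups without 2-torsion; see \cite[Lemma 7.10]{LNS}. We
have to pass from the periodic groups back to forms and formations.

\begin{lemma}
\label{lem.periodic}
The map $L^n(\La)\to\BL^n(\La)$ is injective for $n=0,1$.
\end{lemma}

\begin{proof}
Let $\cC\to\cD$ be a Poincar\'e pair of dimension $l=n+1$, with $\cC$ in degrees $0,\dots,n$. The
complex $\cE=\cD/\cC$ has a symmetric structure $\varphi\in Q^l(\cE)$, and $\cD\simeq\cE^{l-*}$. It
suffices to make $H_s(\cE)$ vanish for all $s<0$. For then $H_s(\cD)=H_s(\cE)=0$ for $s<0$, and by
duality $\cD$ is equivalent to a complex in degrees $0,\dots,l$.

We use algebraic surgery \cite[Section 4]{Ra1}. Given $f:\cE\to\cY$ with $f^\%\varphi=0$ in $Q^l(\cY)$, it
replaces $\cE$ by the cone of a map from $\cY^{l-*}$ to the fibre of $f$, without changing $\cC$. Let
$s<0$ be the lowest degree with $H_s(\cE)\ne0$.

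A class $\xi\in H_s(\cE)=H_s(\cD)=H^{l-s}(\cE)$ is a map $f_\xi:\cE\to\La[l-s]$. Put
$$
v(\xi)=f_\xi^\%\varphi\in Q^l(\La[l-s])=\hat H^s(\BZ/2;\La).
$$
This group is $\BZ_2$ for even $s$ and zero for odd $s$. Cross terms vanish since $2(l-s)>l$, so $v$ is
additive. It is $\La$-linear because $v(c\xi)=c\,v(\xi)\,\bar c$. Its kernel is finitely generated,
since $H_s(\cE)$ is finitely generated and $\BZ_2$ is finitely presented. Surgery on a finite
generating set of the kernel replaces $H_s(\cE)$ by the image of $v$, and creates no homology in
lower degrees.

If $H_s(\cE)$ is still nonzero, then it is $\BZ_2$ and $s\le-2$. Let $\cY$ be a finite free resolution of
$\BZ_2$ placed in degrees $s,\dots,s+4$, which exists because $\dim B\pi\le3$. Let $f:\cE\to\cY$ induce an
isomorphism on $H_s$. The complex $\cY\otimes_\La\cY$ lies in degrees at most $2s+8$, and its homology
$\operatorname{Tor}^\La_{*-2s}(\BZ_2,\BZ_2)$ lies in degrees at most $2s+4<l$. So $Q^l(\cY)=0$, and we can
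do surgery on $f$. The fibre of $f$ has no homology in degrees $\le s$. The cells added to it have
degree at least $l-s-3\ge0$. So $H_s$ has been killed, and we continue by induction on $s$.
\end{proof}

\begin{lemma}
\label{lem.witt}
{\rm (a)} $L^0(\La)$ is generated by the form $\la1\ra$. \newline
{\rm (b)} $L^1(\La)$ is generated by the formations $(V_1;G_1,d_uG_1)$ with $u\in\pm\pi$, where
$d_u(p_1)=up_1$ and $d_u(q_1)=q_1$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem.periodic} we may work in $\BL^n(\La)$. We apply the Atiyah--Hirzebruch spectral
sequence to \eqref{eq.assembly}.

(b) Since $\BL^{-1}(\BZ)=\BL^{-2}(\BZ)=0$, the group $\BL^1(\La)$ is generated by the de Rham class and the
symmetric signatures of loops $S^1\to B\pi$. The formation $(V_1;G_1,d_uG_1)$ has complex
$\La\xrightarrow{u-1}\La$, up to a unit. For $u=-1$ this is the de Rham complex. For $u=t$ over
$\BZ[t^{\pm1}]$ it is the chain complex of the circle. The group $Q^1$ of this complex is
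$H_1(S^1)=\BZ$, so its Poincar\'e structure is unique up to sign. Mapping $t$ to $g\in\pi$, we obtain the
remaining generators.

(a) The quotient of $\BL^0(\La)$ by the subgroup generated by $\la1\ra$ has order at most
$|H_3(\pi;\BZ_2)|$. This finishes the proof unless $M$ has a closed aspherical summand. In general, it
suffices to construct an epimorphism $\delta:\BL^0(\La)\to H_3(\pi;\BZ_2)$ that vanishes on forms, because
its kernel must then be generated by $\la1\ra$.

Let $\cY$ be the resolution above, with $s=-2$. For a 0-dimensional Poincar\'e complex $(\cC,\varphi)$, the
linear form $\xi\mapsto\la\xi\otimes\xi,\varphi_4\ra$ on $H^2(\cC;\BZ_2)$ is dual to a Wu class $v\in
H^{-2}(\cC;\BZ_2)$. Regard $v$ as a homotopy class of maps $\cC\to\cY$, and put
$$
\delta(\cC,\varphi)=(v\otimes v)_*[\varphi_0]\in H_0(\cY\otimes_\La\cY)
=\operatorname{Tor}^\La_4(\BZ_2,\BZ_2)=H_3(\pi;\BZ_2).
$$
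This is additive and natural in $\pi$. It vanishes on boundaries, since the Wu class extends over a
null-cobordism, in which $\varphi_0$ bounds. It vanishes on forms, since they have $H^{-2}=0$.

By naturality, it is enough to prove surjectivity when $M$ is closed and aspherical. Let $\cR$ be the de
Rham complex of dimension $-3$, in degrees $-1$ and $-2$, and let $\cC=C_*(\ti M)\otimes\cR$. Then $\cC$ is a
resolution of $\BZ_2$ starting in degree $-2$. Its Wu class is nonzero by the Cartan formula, because
$Sq^0$ is the identity on $H^3(M;\BZ_2)$ and the component $\varphi_1$ of $\cR$ is odd. So $v:\cC\to\cY$ is an
equivalence. As $\varphi_0$ is a duality, its class is nonzero, and $\delta(\cC,\varphi)\ne0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.L}]
We first note that if $G$ is a Lagrangian of a nonsingular form $V$, then for large $l$ there is an
isometry of pairs
\begin{equation}
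\label{eq.standard}
(V\oplus V_l,\,G\oplus G_l)\cong(V_k,G_k).
\end{equation}
Indeed, by (K0) the Lagrangian on the left has a basis $b$. Choose $a$ with $\lambda(a,b)=I$. The parity of
the augmentation of $\lambda(w,w)$ is a nonzero linear function of $w$. So, after an integral change of
bases, each $\lambda(a_i,a_i)$ has odd constant term. Replacing $a$ by a suitable $a+Tb$, we get
$\lambda(a,a)=I$. Now put $p=a$ and $q=b-a$.

Part (a) follows from \eqref{eq.standard} and Lemma \ref{lem.witt}(a).

For (b), let $\Gamma\subset\cU$ be the subgroup generated by the stated elements. Exchanging $p$ and $q$
identifies $V_k$ with $-V_k$. The diagonal of $V_k\oplus-V_k$ is then carried to $G_{2k}$ by a permutation of
the basis. So for isometries $Q,R$ of $V_k$, the isometries $Q\oplus Q\oplus1$ and $R\oplus1\oplus R$ of
$V_k\oplus-V_k\oplus-V_k$ lie in $\Gamma$. Their commutator is $[Q,R]\oplus1\oplus1$. Hence $\Gamma$ is normal and
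$\cU/\Gamma$ is abelian.

If a form $V$ is an orthogonal summand of some $V_k$, then an isometry $Q$ of $V$ extends by the identity and
has a class $[Q]\in\cU/\Gamma$. Two such extensions are conjugate in $\cU$, by an isometry that exchanges two
copies of $V$. So $[Q]$ is well defined, and it is additive under composition and direct sum. By
\eqref{eq.standard}, it vanishes if $Q$ preserves a Lagrangian.

Given a formation $(V;G,G')$, use \eqref{eq.standard} to choose an isometry $Q$ of $V\oplus V_l$ that takes
$G\oplus G_l$ to $G'\oplus G_l$, and put $\theta(V;G,G')=[Q]$. By the previous paragraph, $\theta$ is well
defined, additive, and respects the first relation in \eqref{eq.formation}. By (K0), it is enough to check
the second relation when $G$ is free of rank one. Then $Q$ can be taken to exchange the two basis vectors of a
hyperbolic plane. Embed these vectors in $V_2$ as $p_1+q_1$ and $p_1+q_2$. The extension of $Q$ is the
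transposition of $q_1$ and $q_2$, which lies in $\Gamma$.

We obtain a homomorphism $\theta:L^1(\La)\to\cU/\Gamma$. It is onto, since $\theta(V_k;G_k,QG_k)=[Q]$. It is zero
by Lemma \ref{lem.witt}(b), since each $d_u$ is monomial. Therefore $\Gamma=\cU$.
\end{proof}

\subsection{Torsion, and the need for double band-slides}
\label{sub.sharp}

\begin{proof}[Proof of Theorem \ref{thm.M}(b)]
Let $g\in\pi$ have prime order $p$. We choose positive definite unimodular integral matrices $E,E'$, of the same
size $r$, with $E+E'\equiv0$ modulo $p$. For $p=2$ take $E=E'=E_8$. For odd $p$, solve $a^2+b^2\equiv-1$ modulo $p$,
lift $\left(\begin{smallmatrix}a&b\\b&-a\end{smallmatrix}\right)$ to $Q\in SL_2(\BZ)$, and take $E=QQ^\star$ and $E'=I$.
With the idempotent $\eta=(1+g+\dots+g^{p-1})/p$, put
$$
S=\eta E-(1-\eta)E'.
$$
This is a Hermitian matrix over $\La$, and so is its inverse $\eta E^{-1}-(1-\eta)E'^{-1}$. Its diagonal entries
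have the form $k+c+\bar c$; for $p=2$ this is because $S=gE_8$. So $S=A(L)$ for a surgery link $L$. Since $H_1(\ti
M_L)=0$, the empty link is a marking of $M_L$.

By \cite{He} and geometrization, $\pi$ has a finite quotient $\Pi$ in which $g$ survives. For a Hermitian matrix
$A$, let $\sigma_\Pi(A)$ be its signature in the real regular representation of $\Pi$, and let $\sigma(A)$ be the
signature of its augmentation. The number $\sigma_\Pi(A)/|\Pi|-\sigma(A)$ is an invariant of stable congruence. It
vanishes on diagonal matrices with entries $\pm1$, and on $S$ it equals $2r(1/p-1)\ne0$. By Proposition
\ref{prop.pairs}, $M_L$ is not in the image of the surgery map for the empty matrix.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.double}]
Let $Y$ be an oriented 3-manifold whose intersection pairing $H_2(Y)\times H_1(Y)\to\BZ$ vanishes. Three
null-homologous knots in $Y$ with zero linking numbers have a triple linking number. It is the signed count of
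triple points of three Seifert surfaces, each disjoint from the other two knots. Replacing one surface changes
the count by the intersection number of a closed surface with a closed curve, so the count is well defined.

Let $K$ be an auxiliary component of $L\in\cN_W(M)$. Its lifts have zero linking numbers with each other. Call $K$
{\em essential} if some three of them have nonzero triple linking number in $\ti M$. A split unknot is not
essential. We claim that band-slides preserve the number of essential components.

Only a band-slide of $K$ over another component needs attention. It is an isotopy of $K$ in $M_J$, where
$J=L\sminus K$. The intersection numbers of a 2-cycle in $\ti M_J$ with the cores of the surgery tori form a vector
$v$ with $vA(J)=0$, so they vanish. These cores generate $H_1(\ti M_J)$. Hence triple linking numbers are defined in
$\ti M_J$, and the isotopy preserves them. They agree with those in $\ti M$, because $\lambda(K,J)=0$ allows us to
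choose the Seifert surfaces disjoint from the preimage of $J$. This proves the claim.

Now choose $g\ne1$ in $\pi$. Take a small unknot and a small copy of the Borromean rings, both split from $L$, and
form a knot $K$ by joining the unknot to each ring with a band. Choose the bands so that the three rings of one
lifted copy belong to $\ti K$, $g\ti K$ and $g^2\ti K$. No nontrivial translation preserves the set $\{1,g,g^2\}$, so
every other lifted copy contributes at most two rings to these three curves. The three curves therefore form
the Borromean rings. Also $\lambda(K,L)=0$, and $\lambda(K,K)=0$ for the zero framing.

Add to $L$ two unlinked parallel copies of $K$, framed $+1$ and $-1$. This is a pair move in the sense of
\cite{HW2}. The two surgeries cancel inside a neighborhood of $K$, so the new link lies in $\cN_W(M)$ and presents
the same marked manifold. By Theorem \ref{thm.M}(a), it is $\la\rho\ra$-equivalent to $L$. It has two more
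essential components than $L$, and the construction can be repeated.
\end{proof}

\subsection{Marked $F$-links}
\label{sub.F}

\begin{proof}[Proof of Theorem \ref{thm.F}]
Let $M$ be the exterior of $\cO$. By Theorem \ref{thm.M}(a), it suffices to identify $\cM_W(M)$ with the set of
$W$-marked $F$-links.

Let $N$ be the exterior of an $F$-link. Meridians and preferred longitudes identify $\pt N$ with $\pt M$. The
centralizer of $t_i$ in $F$ is generated by $t_i$. It follows that the longitudes map trivially to $F$, so the
identification lifts to the free covers. It also follows that the lift over the $i$th torus is unique up to a
power of $t_i$. This ambiguity is absorbed by meridional rotations of the torus in a collar, which act trivially on
$H_1(\ti N)$. Since $H_3(F)=0$, the exterior is a manifold over $M$, and diffeomorphisms of $F$-links correspond to
isomorphisms over $M$. Conversely, every manifold in $\cM_W(M)$ is obtained by surgery on a link with unimodular
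integral linking matrix, so it is the exterior of an $F$-link.

It remains to compare the two notions of marking. Write $N=M_L$ and $A=A(L)$. By \cite[Theorem 3]{GK}, the
Blanchfield form on $H_1(\ti N)=\coker A$ is given by $A^{-1}$. If $\nu$ is a $W$-marking, then Lemma
\ref{lem.marking}(a) and block inversion over $\Lloc$ give
\begin{equation}
\label{eq.schur}
C=BA^{-1}B^\star-W^{-1}.
\end{equation}
As $C$ has entries in $\La$, the isomorphism $\coker W\to H_1(\ti N)$ induced by $\nu$ is an isometry. By Lemma
\ref{lem.marking}(c), it determines $\nu$ up to equivalence.

Conversely, represent a given isometry by a matrix $B$, so that $WB=YA$ for some matrix $Y$. Then \eqref{eq.schur}
defines a Hermitian matrix $C$ over $\La$. Choose a link $\nu$ realizing $B$ and $C$. We have
$$
\begin{pmatrix}-Y&W\end{pmatrix}\begin{pmatrix}A&B^\star\\B&C\end{pmatrix}=\begin{pmatrix}0&-I\end{pmatrix}.
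$$
The rows of $A$ and $B$ together span, because the isometry is onto. With the last identity, this shows that the
rows of $\hat A$ span. So $\hat A$ is invertible, and the lower right block of its inverse is $-W$. By Lemma
\ref{lem.marking}(a), $\nu$ is a $W$-marking, and it induces the given isometry.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.W}]
Let $W$ and $W'$ present isometric forms, and choose $L'$ with $A(L')=W'$. The resulting $F$-link has a $W$-marking.
By Theorem \ref{thm.F}, it is also obtained from some $L\in\cN_W(\cO)$. By Proposition \ref{prop.pairs}, $W$ and $W'$
are stably congruent.
\end{proof}

\end{document}
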